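\documentclass[a4paper,11pt,reqno]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}

\title{A Fisher-KPP model with a fast diffusion line in shifting heterogeneous media: survival criteria and the exact effect of the road}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the road-field system with a KPP reaction that depends on the position along the road, in a medium moving at any speed $c\ge0$. For periodic media and $c=0$, Affili showed that a generalised principal eigenvalue decides between persistence and extinction, and that the road does not affect the outcome. We drop both restrictions. We prove a Liouville theorem in arbitrary media and deduce that the persistence criterion holds for every $c$ in all uniformly recurrent media, including almost periodic ones. Extinction is governed by a second eigenvalue. Its critical case gives extinction in periodic media, but not always in almost periodic ones. We then find the exact range of each eigenvalue, given its value without the road. It follows that the road leaves persistence unchanged in all periodic media if and only if $c=0$ or $D\le2d$, where $D$ and $d$ are the diffusivities on the road and in the field. It leaves extinction unchanged in all of them if and only if $c=0$.
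\end{abstract}

\section{Setting and main results}

Many species spread along roads or rivers faster than in the surrounding land. Berestycki, Roquejoffre and Rossi \cite{BRR} described this by coupling a Fisher-KPP equation in a half-plane, the field, with a diffusion equation on its boundary, the road. Affili \cite{A} asked whether the road changes the survival chances of a population in a periodic habitat, and proved that it does not when the habitat is at rest.

This paper treats habitats that move at an arbitrary speed and need not be periodic. We ask when the population survives, and by how much the road can change the answer.

\subsection{The model}

Let $\Omega=\R\times(0,+\infty)$, let $D,d,\mu,\nu>0$ and let $c\ge0$. In the frame of the moving habitat, the densities $u(t,x)$ on the road and $v(t,x,y)$ in the field solve
\begin{equation}\label{sys}
\begin{cases}
u_t-Du_{xx}-cu_x=\nu v|_{y=0}-\mu u,& x\in\R,\\
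v_t-d\Delta v-cv_x=f(x,v),&(x,y)\in\Omega,\\
-dv_y|_{y=0}=\mu u-\nu v|_{y=0},&x\in\R.
\end{cases}
\end{equation}
Solutions are always nonnegative and bounded. We write $f(x,v)=v\,g(x,v)$ and $a(x)=g(x,0)$. We assume that $a$ is Lipschitz and that, on each strip $\R\times[0,S]$, $f$ is Lipschitz and $g$ is bounded and uniformly continuous. We also assume
\begin{gather}
\exists M>0\ \text{ such that }\ f(x,v)\le0\ \text{ for all }x\in\R,\ v\ge M,\label{M}\\
\inf_{x\in\R}\big(g(x,s_1)-g(x,s_2)\big)>0\quad\text{for all }0\le s_1<s_2.\label{KPP}
\end{gather}
For periodic $f$ these are the hypotheses of \cite{A}, with the regularity at $v=0$ made explicit. Every bounded Lipschitz $a$ arises in this way, from $f=v(a(x)-v)$. The problem without the road is
\begin{equation}\label{noroad}
v_t-d\Delta v-cv_x=f(x,v)\ \text{ in }\Omega,\qquad v_y|_{y=0}=0.
\end{equation}

\begin{definition}
\emph{Extinction} occurs if every solution tends to zero uniformly as $t\to+\infty$. \emph{Persistence} occurs if there is a positive stationary solution to which every nonzero solution converges locally uniformly. This stationary solution is then the only nonzero one.
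\end{definition}

The \emph{limit media} of $f$ are the locally uniform limits of sequences of translates $f(\cdot+x_n,\cdot)$. They include $f$, satisfy the same hypotheses and form a compact set. We call $a$ \emph{uniformly recurrent} if, whenever $\tilde a$ is a locally uniform limit of translates of $a$, the function $a$ is such a limit of translates of $\tilde a$. Periodic and almost periodic functions have this property.

\subsection{State of the art}

For a pair $\Phi=(\phi(x),\psi(x,y))$, set
\[
\A\Phi=\big(D\phi''+c\phi'+\nu\psi|_{y=0}-\mu\phi,\ \ d\Delta\psi+c\psi_x+a\psi\big),\qquad
B\Phi=(d\psi_y-\nu\psi)|_{y=0}+\mu\phi .
\]
A \emph{$\lambda$-supersolution} is a positive pair in $W^{2,3}_{loc}(\R)\times W^{2,3}_{loc}(\overline\Omega)$ with $\A\Phi+\lambda\Phi\le0$ and $B\Phi\le0$. Berestycki, Ducasse and Rossi \cite{BDR1} introduced
\[
\lambda_1(\Omega)=\sup\{\lambda:\ \text{there is a $\lambda$-supersolution}\}.
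\]
For periodic $a$, Affili's eigenvalue $\lambda_p(\Omega)$ is the same supremum over pairs that are periodic in $x$. We shall also use
\[
\lambda_\infty(\Omega)=\sup\{\lambda:\ \text{there is a bounded $\lambda$-supersolution with positive infimum}\},
\]
which is modelled on the eigenvalue $\lambda_1''$ of \cite{BR}. The eigenvalues without the road, $\lambda_1(\R)$ and $\lambda_\infty(\R)$, are defined likewise, with positive functions $\Psi(x)$ such that $d\Psi''+c\Psi'+(a+\lambda)\Psi\le0$. Clearly $\lambda_\infty\le\lambda_1$ in both cases. We write $\lambda_1(\Omega;a)$, and so on, when the medium has to be specified.

If $a$ is periodic, $\lambda_\infty(\R)$ is the periodic principal eigenvalue. For \eqref{noroad} with periodic $f$, extinction holds if and only if $\lambda_\infty(\R)\ge0$, and persistence holds if $\lambda_1(\R)<0$; see \cite{BHRoques} for $c=0$ and \cite{BHRossi,N} in general. With the road, the following is known.

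\begin{theorem}[Theorems 1.3 and 1.4 of \cite{A}]\label{thm:A}
Let $f$ be periodic in $x$ and $c=0$. Then \eqref{sys} has persistence if $\lambda_1(\Omega)<0$ and extinction otherwise. Moreover, $\lambda_1(\Omega)<0$ if and only if $\lambda_\infty(\R)<0$.
\end{theorem}

For general $c$ and $a$, the inequality $\lambda_1(\Omega)\le\lambda_1(\R)$ is Theorem 1.6 of \cite{A}. Moving niches of bounded size are treated in \cite{BDR2}. There the sign of $\lambda_1(\Omega)$ decides survival, and an example shows that the road can help when $D>2d$. The same threshold governs the spreading speed in homogeneous media \cite{BRR}. Spreading speeds with periodic exchanges or a periodic reaction are studied in \cite{GMZ,Z}. For recent work on uniqueness for self-adjoint scalar equations, see \cite{RT}.

\subsection{Main results}

\subsubsection{Persistence and extinction}

The first result needs no assumption on $c$, on the eigenvalues or on the structure of the medium. The field density is allowed to have infimum zero.

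\begin{theorem}\label{thm:L}
A stationary solution of \eqref{sys} with $\inf_\R u>0$ lies above every other stationary solution. In particular, there is at most one such solution.
\end{theorem}

\begin{theorem}\label{thm:P}
Let $c\ge0$.
\begin{enumerate}
\item If $\lambda_1(\Omega)\ge0$, solutions with compactly supported data tend to zero locally uniformly. If $\lambda_1(\Omega)<0$, no nonzero solution does.
\item Persistence occurs in all limit media of $f$ if and only if $\lambda_1(\Omega)<0$ in all of them.
\item If $a$ is uniformly recurrent, persistence occurs if and only if $\lambda_1(\Omega)<0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:E}
Let $c\ge0$.
\begin{enumerate}
\item Extinction occurs if $\lambda_\infty(\Omega)>0$, and fails if $\lambda_\infty(\Omega)<0$.
\item If $f$ is periodic, then $\lambda_\infty(\Omega)=\lambda_p(\Omega)$, and extinction occurs if and only if $\lambda_p(\Omega)\ge0$. When $\lambda_p(\Omega)<0$, there is a positive periodic stationary solution, and it attracts locally uniformly all solutions with $\inf u(0,\cdot)>0$.
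\end{enumerate}
\end{theorem}

A periodic medium is thus in exactly one of three regimes:
\[
\textbf{(E)}\ \ \lambda_\infty\ge0,\qquad\quad\textbf{(I)}\ \ \lambda_\infty<0\le\lambda_1,\qquad\quad\textbf{(P)}\ \ \lambda_1<0.
\]
In the intermediate regime (I), a widespread population survives, while a localised one is left behind by the habitat. For $c=0$ this regime is empty, since $\lambda_1(\Omega)=\lambda_p(\Omega)$ by \cite[Theorem 3.1]{A}. The same three regimes describe \eqref{noroad}, by the results recalled above and because the proof of Theorem \ref{thm:P}(1) also works without the road.

One would like both criteria to hold in every medium. This is false as soon as $c>0$.

\begin{proposition}\label{prop:C}
Let $c>0$ and $f=v(a(x)-v)$.
\begin{enumerate}
\item There is an $a$ for which $\lambda_1(\Omega)<0$ but persistence fails.
\item There is an almost periodic $a$ for which $\lambda_\infty(\Omega)=0$ but \eqref{sys} has a positive stationary solution.
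\end{enumerate}
\end{proposition}

\subsubsection{The effect of the road}

For $F,G\in\R$, let $H(F,G)$ be the largest $\lambda\le F$ such that
\begin{equation}\label{H}
\lambda\le G+\frac{\mu\sigma}{\nu+\sigma},\qquad\text{where }\sigma=\sqrt{d(F-\lambda)}.
\end{equation}
The function $H$ is continuous and nondecreasing in each variable. It equals $F$ if $F\le G$, and lies strictly between $G$ and $F$ otherwise. Define
\[
\Lambda(s,\alpha)=H\Big(s-d\big(\alpha-\tfrac c{2d}\big)^2,\ c\alpha-D\alpha^2\Big),\qquad
m_1(s)=\max_{\alpha\in\R}\Lambda(s,\alpha),\qquad m_\infty(s)=\Lambda(s,0).
\]

\begin{theorem}\label{thm:R}
For every $c\ge0$ and every medium,
\begin{align}
m_1(\lambda_1(\R))&\le\lambda_1(\Omega)\le\min\Big\{\lambda_1(\R),\ \mu+\frac{c^2}{4D}\Big\},\label{b1}\\
m_\infty(\lambda_\infty(\R))&\le\lambda_\infty(\Omega)\le\min\{\lambda_\infty(\R),\ \mu\}.\label{b2}
\end{align}
All four bounds are optimal for all $D,d,\mu,\nu,c$. More precisely, fix $s\in\R$ and $*\in\{1,\infty\}$. As $a$ ranges over the smooth periodic functions with $\lambda_*(\R)=s$, the values of $\lambda_*(\Omega)$ fill an interval whose endpoints are the two bounds above. The lower bound in \eqref{b1} is attained by constant media.
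\end{theorem}

To read off the signs, put $\rho(\alpha)=(D\alpha^2-c\alpha)_+$ and
\[
s^*=\min_{\{\alpha:\ \rho(\alpha)<\mu\}}\left\{d\Big(\alpha-\frac c{2d}\Big)^2+\frac{\nu^2\rho(\alpha)^2}{d\,(\mu-\rho(\alpha))^2}\right\}.
\]
Then $s^*=0$ if and only if $c=0$ or $D\le2d$.

\begin{corollary}\label{cor}
In every medium,
\begin{gather*}
\lambda_1(\R)<0\ \Longrightarrow\ \lambda_1(\Omega)<0\ \Longrightarrow\ \lambda_1(\R)<s^*,\\
\lambda_\infty(\R)<0\ \Longrightarrow\ \lambda_\infty(\Omega)<0\ \Longrightarrow\ \lambda_\infty(\R)<\frac{c^2}{4d},
\end{gather*}
and neither $s^*$ nor $c^2/(4d)$ can be lowered. The changes of regime that adding the road produces in some periodic medium are exactly the following:
\begin{enumerate}
\item none, if $c=0$;
\item {\rm(E)}$\to${\rm(I)}, if $c>0$ and $D\le2d$;
\item {\rm(E)}$\to${\rm(I)}, {\rm(I)}$\to${\rm(P)} and {\rm(E)}$\to${\rm(P)}, if $c>0$ and $D>2d$.
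\end{enumerate}
\end{corollary}

So the neutrality of the road in Theorem \ref{thm:A} is special to $c=0$. When $c>0$, every road prevents extinction in some periodic media, however small $D$ is. The margin $c^2/(4d)$ does not depend on $D$, $\mu$ or $\nu$. In the extremal media the road acts as a bridge over hostile bands of the field.

We do not characterise extinction in nonperiodic media with $\lambda_\infty(\Omega)=0$. Nor do we know whether Theorem \ref{thm:P}(3) holds almost surely in stationary ergodic media.

Several ideas used below have a history. Conditions on limit media appear in \cite{BHRossi}. Theorem \ref{thm:P}(1) is the analogue of the local extinction criterion for branching diffusions \cite{Pi,EK}. The lower bounds combine the quadratic form of \cite{BDR1} with exponential weights in the manner of \cite{Da}, and the logarithmic averaging in Lemma \ref{lem:av} is in the spirit of \cite{DV}. Phenomena related to Proposition \ref{prop:C}(2) are known for almost periodic dependence on time \cite{CLOS} and for linear limit periodic operators \cite{Ro}.

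\subsection{Organisation of the paper}

Section \ref{s2} collects properties of the eigenvalues. Section \ref{s3} proves Theorem \ref{thm:R} and Corollary \ref{cor}. Section \ref{s4} proves the results on large time behaviour, and does not use Corollary \ref{cor}.

\section{Generalised principal eigenvalues and their properties}\label{s2}

We write $\one=(\nu/\mu,1)$ and $\|(u,v)\|=\max\{\frac\mu\nu\sup|u|,\sup|v|\}$. We also set
\[
\langle(u,v),(\tilde u,\tilde v)\rangle=\mu\int_\R u\tilde u+\nu\int_\Omega v\tilde v,
\]
with associated norm $|\cdot|_2$. Inequalities between pairs are componentwise.

\subsection{Comparison and two elementary tools}

Bounded sub- and supersolutions of \eqref{sys}, or of its linearisation, obey the comparison principle \cite[Propositions 3.2 and 3.3]{BRR}. This includes weak ones: test with the positive part of the difference times $e^{-|(x,y)|}$ and use Gronwall's lemma. Minima of supersolutions are weak supersolutions. The solution starting from a stationary sub- or supersolution is monotone in time, and converges locally uniformly to a stationary solution \cite[Lemma 4.3]{A}. Translates of stationary solutions are compact in $C^1_{loc}$, and their limits are stationary solutions in limit media.

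The strong maximum principle and Hopf's lemma give the following fact.

\medskip
\noindent\textbf{(S)} \emph{Let $(U,V)\ge0$ satisfy $DU''+cU'+\nu V|_{y=0}-\mu U\le0$, $B(U,V)\le0$, and $d\Delta V+cV_x-CV<0$ in $\Omega$ for some constant $C$. Then $V>0$ in $\overline\Omega$ and $U>0$ in $\R$.}
\medskip

\begin{lemma}\label{lem:ric}
Let $q$ be locally absolutely continuous, with $q'+q^2\le k$ on $[0,+\infty)$. Then $k\ge0$ and $q\ge-\sqrt k$. If the inequality holds on $\R$, then $|q|\le\sqrt k$.
\end{lemma}
\begin{proof}
If $k<0$, or if $q<-\sqrt k$ at some point, then $q$ tends to $-\infty$ at a finite point further right. For the upper bound, consider $-q(-x)$.
\end{proof}

If $(\phi,\psi)$ is a $\lambda$-supersolution, then $w=\log\phi$, $z=\log\psi$ and $\xi=z|_{y=0}-w$ satisfy
\begin{align}
D(w''+w'^2)+cw'+\nu e^{\xi}-\mu+\lambda&\le0,\label{l1}\\
d(\Delta z+|\nabla z|^2)+cz_x+a+\lambda&\le0,\label{l2}\\
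dz_y|_{y=0}+\mu e^{-\xi}-\nu&\le0.\label{l3}
\end{align}
Lemma \ref{lem:ric}, applied to $w'+c/(2D)$, gives
\begin{equation}\label{ric}
\lambda\le\mu+\frac{c^2}{4D},\qquad|w'|\le C,
\end{equation}
with $C$ depending only on $D,c,\mu,\lambda$. The left sides of \eqref{l1}--\eqref{l3} are convex in $(w,z,a,\lambda)$, so $\lambda_\infty(\Omega;a)$ is concave in $a$. Directly from the definitions, all four eigenvalues are nonincreasing and $1$-Lipschitz functions of $a\in L^\infty$.

\subsection{Eigenvalues on truncated domains}

Let $I_R=(-R,R)$ and $\Omega_R=\Omega\cap B_R$. We use the following known results, which hold for every real $c$.

\begin{proposition}[{\cite[Theorems 2.1, 2.2 and their proof]{BDR1}, \cite[Proposition 2.5]{A}}]\label{prop:known}\
\begin{enumerate}
\item There are a unique $\lambda_1(\Omega_R)$ and a positive $\Phi_R\in W^{2,3}(I_R)\times W^{2,3}(\Omega_R)$ with $-\A\Phi_R=\lambda_1(\Omega_R)\Phi_R$ and $B\Phi_R=0$, vanishing on $\partial B_R$. As $R\to\infty$, $\lambda_1(\Omega_R)\searrow\lambda_1(\Omega)$. Along a subsequence, the normalised $\Phi_R$ converge locally uniformly to a positive eigenfunction for $\lambda_1(\Omega)$.
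\item If $a$ is periodic, the same holds with $x$-periodic eigenfunctions on $\R\times(0,r)$ whose field component vanishes at $y=r$. The eigenvalues decrease to $\lambda_p(\Omega)$, which has a positive $x$-periodic eigenfunction.
\end{enumerate}
\end{proposition}

We extend truncated eigenfunctions by zero. The adjoint of $\A$ for $\langle\cdot,\cdot\rangle$ is obtained by changing $c$ into $-c$. Pairing the eigenfunction for $(a,c)$ with the one for $(\tilde a,-c)$ shows that $\lambda_1(\Omega_R)$ is even in $c$, and that
\begin{equation}\label{cont}
|\lambda_1(\Omega_R;a)-\lambda_1(\Omega_R;\tilde a)|\le\sup_{I_R}|a-\tilde a|.
\end{equation}

\subsection{The eigenvalue $\lambda_\infty$}

Let $S(t)$ be the solution operator of $\Phi_t=\A\Phi$, $B\Phi=0$.

\begin{lemma}\label{lem:semi}
We have $\lambda_\infty(\Omega)=-\lim_{t\to\infty}t^{-1}\log\|S(t)\one\|$, and weak supersolutions may be admitted in the definition of $\lambda_\infty(\Omega)$. For $\lambda<\lambda_\infty(\Omega)$ there is a bounded pair $\Phi^\lambda$ with positive infimum, periodic if $a$ is, such that
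\[
\A\Phi^\lambda+\lambda\Phi^\lambda=-\one,\qquad B\Phi^\lambda=0,\qquad\sup|\nabla\Phi^\lambda|\le C(1+\|\Phi^\lambda\|),
\]
with $C$ bounded for bounded $\lambda$. Moreover $\|\Phi^\lambda\|\to\infty$ as $\lambda\nearrow\lambda_\infty(\Omega)$.
\end{lemma}
\begin{proof}
By comparison, $e^{-t\sup|a|}\one\le S(t)\one\le e^{t\sup|a|}\one$, and $\|S(t)\one\|$ is submultiplicative. So the limit exists; call it $-\omega$. A bounded weak $\lambda$-supersolution with positive infimum gives $S(t)\one\le Ce^{-\lambda t}\one$, whence $\lambda\le\omega$.

Conversely, for $\lambda<\omega$ put $\Phi^\lambda=\int_0^\infty e^{\lambda t}S(t)\one\,dt$. This pair is bounded, has positive infimum and solves the stated system. The gradient bound follows from $W^{2,3}$ estimates, first for the road equation and then for the Robin problem in the field. Hence $\omega=\lambda_\infty(\Omega)$. Finally, $\Phi^\lambda$ is a $(\lambda+1/\|\Phi^\lambda\|)$-supersolution, which gives the last claim.
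\end{proof}

Let $(\phi,\psi)$ be a $\lambda$-supersolution and let $h(y)=\sin^2(\pi y/L)$. Then $h=h'=0$ at $0$ and $L$, and $h''\ge-2\pi^2h/L^2$. Integrating by parts, we see that $\Psi(x)=\int_0^L\psi h\,dy$ satisfies
\begin{equation}\label{yav}
d\Psi''+c\Psi'+\Big(a+\lambda-\frac{2d\pi^2}{L^2}\Big)\Psi\le0 .
\end{equation}

\begin{lemma}\label{lem:per}
If $a$ is periodic, then $\lambda_\infty(\Omega)=\lambda_p(\Omega)$.
\end{lemma}
\begin{proof}
The pairs $\Phi^\lambda$ give $\lambda_\infty(\Omega)\le\lambda_p(\Omega)$. Now let $\lambda<\lambda_p(\Omega)$ and let $(\phi,\psi)$ be the periodic eigenfunction. By \eqref{yav} there is a periodic $\Psi>0$ with $d\Psi''+c\Psi'+(a+\lambda)\Psi\le0$. Take a smooth $\chi(y)\in[0,1]$, equal to $0$ for $y\le1$ and to $1$ for $y\ge2$. For small $\eps$, the function $\tilde\psi=\psi+\eps\chi\Psi$ satisfies
\[
d\Delta\tilde\psi+c\tilde\psi_x+(a+\lambda)\tilde\psi\le-(\lambda_p(\Omega)-\lambda)\psi+\eps d\chi''\Psi\le0.
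\]
For large $K$, the function $\min\{\tilde\psi,K\Psi\}$ equals $\psi$ on $\{y\le1\}$. Together with $\phi$ it forms a bounded weak $\lambda$-supersolution with positive infimum.
\end{proof}

\section{Ordering of the eigenvalues}\label{s3}

\subsection{Proof of the bounds in Theorem \ref{thm:R}}

Letting $L\to\infty$ in \eqref{yav} gives $\lambda_*(\Omega)\le\lambda_*(\R)$ for $*\in\{1,\infty\}$. By \eqref{ric}, $\lambda_1(\Omega)\le\mu+c^2/(4D)$. If $w$ is bounded, then $w'$ and $w''$ have mean zero on $\R$, so averaging \eqref{l1} gives $\lambda_\infty(\Omega)\le\mu$. These are the upper bounds.

For the lower bounds, let $\Theta$ be Lipschitz on $\overline\Omega$. For $(U,V)\in H^1(\R)\times H^1(\Omega)$, define
\begin{align*}
Q_\Theta(U,V)={}&\mu\int_\R\big(DU'^2+(c\Theta_x-D\Theta_x^2)U^2\big)+\int_\R(\mu U-\nu V|_{y=0})^2\\
&+\nu\int_\Omega\big(d|\nabla V|^2+(c\Theta_x-d|\nabla\Theta|^2-a)V^2\big),
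\end{align*}
where $\Theta$ is evaluated at $y=0$ on the road. If $B\Phi=0$, integration by parts gives
\begin{equation}\label{en}
Q_\Theta(e^\Theta\Phi)=\langle-\A\Phi,\,e^{2\Theta}\Phi\rangle .
\end{equation}
We use this for $\Phi=\Phi_R$, and for $\Phi=\Phi^\lambda$ with $e^\Theta$ decaying exponentially.

\begin{lemma}\label{lem:en}
Let $\theta=\theta(x)$ be Lipschitz and suppose that $Q_\theta\ge m|\cdot|_2^2$. Then $\lambda_1(\Omega)\ge m$. If $\theta$ is bounded, then also $\lambda_\infty(\Omega)\ge m$.
\end{lemma}
\begin{proof}
Taking $\Phi=\Phi_R$ in \eqref{en} gives $\lambda_1(\Omega_R)\ge m$, hence the first claim.

Suppose that $\theta$ is bounded and $\lambda_\infty(\Omega)<m$. For $P\in\overline\Omega$, let $\Theta=\theta(x)-\eps|(x,y)-P|$. Then $Q_\Theta\ge(m-C\eps)|\cdot|_2^2$, and we fix $\eps$ with $m-C\eps>\lambda_\infty(\Omega)$. By \eqref{en},
\[
(m-C\eps-\lambda)\,|e^\Theta\Phi^\lambda|_2\le|e^\Theta\one|_2 .
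\]
So $|e^\Theta\Phi^\lambda|_2$ is bounded, uniformly in $P$ and in $\lambda<\lambda_\infty(\Omega)$. Choose $P$ at a point where $\|\Phi^\lambda\|$ is almost attained. By the gradient bound in Lemma \ref{lem:semi}, one component of $\Phi^\lambda$ is comparable to $\|\Phi^\lambda\|$ on a neighbourhood of $P$ of fixed size. This contradicts $\|\Phi^\lambda\|\to\infty$.
\end{proof}

We need two one-dimensional inequalities. First, if $\Psi>0$ and $d\Psi''+c\Psi'+(a+\lambda)\Psi\le0$, then $\tilde\Psi=e^{cx/(2d)}\Psi$ satisfies $d\tilde\Psi''+(a+\lambda-\frac{c^2}{4d})\tilde\Psi\le0$. Testing with $V^2/\tilde\Psi$ gives
\begin{equation}\label{gs}
\int_\R(dV'^2-aV^2)\ge\Big(\lambda_1(\R)-\frac{c^2}{4d}\Big)\int_\R V^2\qquad\text{for }V\in H^1(\R).
\end{equation}
Second, let $\kappa\ge0$ and $\sigma=\sqrt{d\kappa}$. For $V\in H^1(0,\infty)$ we have $\int(dV'^2+\kappa V^2)\ge\sigma V(0)^2$. Minimising over $V(0)$, we get for every $U\in\R$
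\begin{equation}\label{tr}
\nu\int_0^\infty(dV'^2+\kappa V^2)+(\mu U-\nu V(0))^2\ge\frac{\mu^2\sigma}{\nu+\sigma}\,U^2 .
\end{equation}

Now take $\theta=\alpha x$, and put $F=\lambda_1(\R)-d(\alpha-\frac c{2d})^2$, $G=c\alpha-D\alpha^2$ and $\lambda=H(F,G)$. Apply \eqref{gs} on each horizontal line, and then \eqref{tr} with $\kappa=F-\lambda$ on each vertical half-line. By \eqref{H},
\[
Q_\theta(U,V)-\lambda|(U,V)|_2^2\ge\mu\Big(G-\lambda+\frac{\mu\sigma}{\nu+\sigma}\Big)\int_\R U^2\ge0.
\]
Lemma \ref{lem:en} gives $\lambda_1(\Omega)\ge\Lambda(\lambda_1(\R),\alpha)$ for all $\alpha$. For $\alpha=0$ it also gives $\lambda_\infty(\Omega)\ge\Lambda(\lambda_1(\R),0)\ge m_\infty(\lambda_\infty(\R))$. This proves \eqref{b1} and \eqref{b2}.

\subsection{Optimality of the lower bounds}

The next lemma bounds the eigenvalue using only a long homogeneous stretch of the medium. It assumes nothing about the rest of the medium, which will be very hostile in our application.

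\begin{lemma}\label{lem:av}
Let $s,\lambda\in\R$ and $L_n\to\infty$. Let $a_n=\frac{c^2}{4d}-s$ on $(0,L_n)$, and let $(\phi_n,\psi_n)$ be a $\lambda$-supersolution for $a_n$. Put $\omega_n(x)=\frac2{L_n}\sin^2\frac{\pi x}{L_n}$ on $(0,L_n)$, and $\omega_n=0$ elsewhere. Then $\alpha_n=-\int\omega_n\,\phi_n'/\phi_n$ is bounded, and every limit point $\alpha$ satisfies $\lambda\le\Lambda(s,\alpha)$.
\end{lemma}
\begin{proof}
Boundedness follows from \eqref{ric}, so we may assume $\alpha_n\to\alpha$. We drop the index $n$, use the notation of \eqref{l1}--\eqref{l3}, and write $\overline{h}=\int h\,\omega\,dx$. Constants $C$ do not depend on $n$. Since $\int\omega'^2/\omega=4\pi^2/L^2$,
\begin{equation}\label{ibp}
\big|\overline{h_x}\big|\le\frac{2\pi}L\big(\overline{h^2}\big)^{1/2}\le\frac\pi L\big(1+\overline{h^2}\big).
\end{equation}
Set $Z(y)=\overline{z(\cdot,y)-w}$ and $q=Z'=\overline{z_y}$. Average \eqref{l1}--\eqref{l3}, using \eqref{ibp} with $h=w'$ and $h=z_x$, and Jensen's inequality. For large $L$ we obtain
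\begin{gather}
\nu\,\overline{e^\xi}\le\mu-\lambda+c\alpha-D\alpha^2+o(1),\label{a1}\\
dq'+d\,\overline{z_y^2}+d\big(1-\tfrac\pi L\big)(\overline{z_x})^2+c\,\overline{z_x}+\tfrac{c^2}{4d}-s+\lambda\le\tfrac{d\pi}L,\label{a2}\\
dq(0)+\mu\,\overline{e^{-\xi}}\le\nu .\label{a3}
\end{gather}

\emph{Step 1: the mean slope $\overline{z_x}$ tends to $-\alpha$.} By \eqref{a2}, $q'+\overline{z_y^2}\le C$ on $(0,\infty)$. Since $q^2\le\overline{z_y^2}$, Lemma \ref{lem:ric} gives $q\ge-C$. By \eqref{a3}, $q(0)\le\nu/d$ and $\overline{e^{-\xi}}\le C$. With \eqref{a1} this gives $\overline{\xi^2}\le C$. Also,
\[
\int_0^y\overline{z_y^2}\le Cy+q(0)-q(y)\le C(1+y).
\]
Therefore $\overline{(z-w)^2}\le C(1+y)^2$. By \eqref{ibp}, $|\overline{z_x}+\alpha_n|\le C(1+y)/L$.

\emph{Step 2: conclusion.} Put $F=s-d(\alpha-\frac c{2d})^2$. By Step 1 and \eqref{a2},
\[
d(q'+q^2)\le F-\lambda+o(1)\quad\text{uniformly on each interval }[0,Y].
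\]
We claim that $\lambda\le F$ and that $\liminf_n dq(0)\ge-\sigma$, where $\sigma=\sqrt{d(F-\lambda)}$. Otherwise, along a subsequence, $q'\le-\kappa$ on $[0,Y]$ for large $n$, with $\kappa>0$ independent of $Y$. For large $Y$ this contradicts $q(0)\le\nu/d$ and $q\ge-C$.

Since $\overline{e^\xi}\cdot\overline{e^{-\xi}}\ge1$, inequality \eqref{a3} now gives $\overline{e^\xi}\ge\mu/(\nu+\sigma)-o(1)$. Inserting this in \eqref{a1} yields $\lambda\le c\alpha-D\alpha^2+\mu\sigma/(\nu+\sigma)$. This is \eqref{H}, so $\lambda\le\Lambda(s,\alpha)$.
\end{proof}

The constant medium $a=\frac{c^2}{4d}-s$ has $\lambda_1(\R)=s$, by \eqref{gs} and the eigenfunction $e^{-cx/(2d)}$. By Lemma \ref{lem:av} and \eqref{b1}, it has $\lambda_1(\Omega)=m_1(s)$. For $\lambda_\infty$ we insert barriers.

\begin{proposition}\label{prop:bar}
For each $s\in\R$ there are smooth media $a_n$ of period $n^2$ such that
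\[
\lambda_\infty(\R;a_n)=s,\qquad\lambda_\infty(\Omega;a_n)\to m_\infty(s),\qquad\lambda_1(\Omega;a_n)\to m_1(s).
\]
\end{proposition}
\begin{proof}
Let $\theta_n$ be smooth and $n^2$-periodic, with $\theta_n'=c/(2d)$ on $[1,n^2]$. Set
\[
a_n=-s+d\theta_n''-d\theta_n'^2+c\theta_n'.
\]
Then $e^{-\theta_n}$ is a periodic eigenfunction with eigenvalue $s$, so $\lambda_1(\R;a_n)\ge\lambda_\infty(\R;a_n)=s$. Also $a_n=\frac{c^2}{4d}-s$ on $[1,n^2]$. The last limit follows from Lemma \ref{lem:av} and \eqref{b1}.

Suppose that $\lambda<\lambda_\infty(\Omega;a_n)$ for infinitely many $n$. Take periodic $\lambda$-supersolutions $(\phi_n,\psi_n)$. With $L_n=n$, consider
\[
\alpha_n(\tau)=-\int\omega_n(x-\tau)\,\frac{\phi_n'(x)}{\phi_n(x)}\,dx .
\]
This function is continuous and $n^2$-periodic, has mean zero, and is bounded independently of $n$ by \eqref{ric}. So its mean over $[1,n^2-n]$ is $O(1/n)$. Hence $\alpha_n(\tau_n)\to0$ for some $\tau_n$ in that interval. Lemma \ref{lem:av}, applied on $(\tau_n,\tau_n+n)$, gives $\lambda\le\Lambda(s,0)=m_\infty(s)$. Together with \eqref{b2}, this proves the remaining limit.
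\end{proof}

\subsection{Optimality of the upper bounds}

Here the favourable zones are narrow, so the population on the road gains almost nothing from them. Let $\alpha=c/(2D)$ if $*=1$, and $\alpha=0$ if $*=\infty$. Put $\mu_*=\mu+c\alpha-D\alpha^2$, so that the upper bounds read $\min\{s,\mu_*\}$.

\begin{proposition}\label{prop:well}
For all $s\in\R$ and $\eps>0$ there is a smooth $1$-periodic $a$ with $\lambda_*(\R)=s$ and $\lambda_*(\Omega)\ge\min\{s,\mu_*\}-3\eps$.
\end{proposition}
\begin{proof}
For $\eta\in(0,1/4)$, let $J=[0,\eta]+\Z$ and $J'=[-\eta,2\eta]+\Z$. Let $b\ge0$ be smooth and $1$-periodic, with zero set $J$ and $b\ge1$ outside $J'$. Let $a=\kappa_K-Kb$, where the constant $\kappa_K$ is chosen so that $\lambda_*(\R)=s$. Define $\theta$ by
\[
\theta'=\frac c{2d}\ \text{ on }J,\qquad\theta'=\frac{\alpha-c\eta/(2d)}{1-\eta}\ \text{ outside }J.
\]
The mean of $\theta'$ is $\alpha$, so $\theta$ is bounded if $*=\infty$.

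Let $e_K$ be the lowest periodic eigenvalue of $-d\partial_x^2+c\theta'-d\theta'^2+Kb$. It is also the bottom of the spectrum in $L^2(\R)$. As $K\to\infty$, $e_K$ increases to the Dirichlet eigenvalue $e=d\pi^2/\eta^2+c^2/(4d)$ of $(0,\eta)$. Indeed $e_K\le e$, so the normalised eigenfunctions are bounded in $H^1$ of a period, and their limits vanish outside $J$.

Testing \eqref{gs} with $\sin(\pi x/\eta)$ on $(0,\eta)$ gives $s\le\lambda_1(\R)\le e-\kappa_K$. Hence $e_{K/2}-\kappa_K\ge s-\eps$ for large $K$. We use one half of $Kb$ in this spectral bound, on horizontal lines, and the other half in \eqref{tr}. With $\sigma=\sqrt{dKb/2}$, this gives
\[
Q_\theta(U,V)\ge\nu(s-\eps)\int_\Omega V^2+\mu\int_\R(DU'^2+WU^2),\qquad W=c\theta'-D\theta'^2+\frac{\mu\sigma}{\nu+\sigma}.
\]
The function $W$ is bounded independently of $\eta$ and $K$. For small $\eta$ and large $K$, we have $W\ge\mu_*-2\eps$ outside $J'$. Moreover $\int_{J'}U^2\le C\eta\int_\R(U^2+U'^2)$. Fixing first $\eta$ small and then $K$ large, we obtain
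\[
\int_\R(DU'^2+WU^2)\ge(\mu_*-3\eps)\int_\R U^2 .
\]
Lemma \ref{lem:en} concludes the proof.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:R}]
We have approached both bounds by smooth media with integer periods and $\lambda_*(\R)=s$. Given two of them, $a^0$ and $a^1$, add to $(1-t)a^0+ta^1$ the constant that makes $\lambda_*(\R)=s$. This gives a continuous path of smooth periodic media, along which $\lambda_*(\Omega)$ takes every intermediate value.
\end{proof}

\subsection{Proof of Corollary \ref{cor}}

By \eqref{H}, $H(F,G)\ge0$ if and only if $F\ge0$ and $G+\mu\sqrt{dF}/(\nu+\sqrt{dF})\ge0$. Hence
\[
m_1(s)\ge0\iff s\ge s^*,\qquad m_\infty(s)\ge0\iff s\ge\frac{c^2}{4d}.
\]
The implications and their optimality now follow from Theorem \ref{thm:R}. They also exclude every change of regime that is not listed.

Let $c>0$. Taking $\alpha=\min\{\frac c{2d},\frac cD\}$ shows that $s^*<c^2/(4d)$. For $s^*\le s<c^2/(4d)$ and large $n$, the media of Proposition \ref{prop:bar} pass from (E) to (I). If also $D>2d$, then $s^*>0$. The same media with $s=0$ then pass from (E) to (P), and the constant medium $a=c^2/(4d)$ passes from (I) to (P). \qed

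\section{Large time behaviour}\label{s4}

We may increase $M$ in \eqref{M}, so we assume that the solutions under consideration lie below $M\one$. Let $P(t,x)$ solve $P_t=dP_{xx}+cP_x+f(x,P)$ with $P(0,\cdot)=M$. It decreases to a stationary solution $p(x)$. By comparison, every weak stationary subsolution of the field equation in $\R^2$ with values in $[0,M]$ lies below $p$.

Either $p\equiv0$ or $p>0$. In the second case $p'/p$ is bounded by Lemma \ref{lem:ric}, and we set
\[
\mathcal M=d\Delta+b(x)\partial_x,\qquad b=c+2d\,p'/p .
\]
The equation for $p$ shows that $b$ is Lipschitz, and that
\begin{equation}\label{dt}
\big(d\Delta+c\partial_x+g(x,p)\big)(ph)=p\,\mathcal Mh .
\end{equation}

\subsection{A Liouville theorem}

The usual sliding argument needs solutions that are bounded away from zero. We shall reduce it to a strip along the road, using the recurrence of diffusion in the $y$ direction.

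\begin{lemma}\label{lem:mp}
Let $k(x)\ge0$. Let $h$ be continuous and bounded above on $\overline\Omega$, with $h\le0$ on $\{y=0\}$ and $\mathcal Mh-kh\ge0$ classically in $\{h>0\}$. Then $h\le0$.
\end{lemma}
\begin{proof}
On the strip $0<y<L$, the positive function
\[
\Gamma=(\sup h_+)\,y/L+\eps\big(\sqrt{1+x^2}+C(L^2-y^2)\big)
\]
satisfies $\mathcal M\Gamma-k\Gamma<0$ if $2dC>d+\sup|b|$. So $h-\Gamma$ has no positive maximum, and $h\le\Gamma$. Let $\eps\to0$ and then $L\to\infty$.
\end{proof}

\begin{lemma}\label{lem:above}
In $\{y>Y\}$, let $0\le v\le M$ be a stationary solution of the field equation, and let $V\ge p$ be a classical stationary supersolution. If $v\le V$ on $\{y=Y\}$, then $v\le V$ in $\{y>Y\}$.
\end{lemma}
\begin{proof}
Let $w=(v-V)_+$, extended by zero to $\R^2$. Where $w>0$ we have $g(x,V)\ge g(x,v)$, so
\[
-d\Delta w-cw_x\le g(x,v)\,w\le\min\{g(x,w),\,g(x,p)\}\,w .
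\]
Thus $w$ is a weak subsolution in $\R^2$, and $w\le p$. If $p\equiv0$ we are done. Otherwise $h=w/p$ is bounded, and $\mathcal Mh\ge0$ in $\{h>0\}$ by \eqref{dt}. Lemma \ref{lem:mp} gives $h\le0$.
\end{proof}

The next lemma is the main step. It holds even when $\inf p=0$.

\begin{lemma}\label{lem:key}
Let $p>0$. Let $0\le v\le M$ be a stationary solution of the field equation in $\Omega$ with $v|_{y=0}\ge\delta>0$. Then $\liminf_{y\to\infty}\inf_{x}v(x,y)/p(x)\ge1$.
\end{lemma}
\begin{proof}
By \eqref{dt}, $z=v/p$ satisfies $\mathcal Mz=z\,(g(x,p)-g(x,v))$, which is nonpositive where $z<1$. Lemma \ref{lem:mp}, applied to $\delta/M-z$, gives $z\ge\delta/M$.

Let $\chi(x)\in[0,1]$ be a smooth function of $p(x)$, equal to $1$ where $p\ge\delta$ and to $0$ where $p\le\delta/2$. Fix $\eps\in(0,1)$ and put $\zeta=1-\eps-z$. Where $\zeta>0$ and $\chi>0$, we have $p-v\ge\eps\delta/2$. There $g(x,v)-g(x,p)$ has a positive lower bound, by \eqref{KPP} applied to finitely many pairs $s_1<s_2$. So there is $\kappa>0$ such that
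\[
\mathcal M\zeta\ge\kappa\chi\zeta\ \text{ in }\{\zeta>0\},\qquad\zeta\le\chi\ \text{ on }\{y=0\}.
\]
The boundary inequality holds because $z\ge1$ at the points of $\{y=0\}$ where $p\le\delta$.

We construct a barrier for $\zeta$. Let $W(t,x)\in[0,1]$ solve
\[
W_t=dW_{xx}+bW_x-\kappa\chi W,\qquad W(0,\cdot)=\chi .
\]
By Schauder estimates, $W_t$, $W_x$ and $W_{xx}$ are bounded. The function $I=\int_0^tW$ solves $I_t=dI_{xx}+bI_x+\chi(1-\kappa I)$ with $I(0,\cdot)=0$. Hence $\int_0^\infty W\,dt\le1/\kappa$. Now set
\[
\Gamma(x,y)=\int_0^\infty\varrho(t,y)W(t,x)\,dt,\qquad\varrho(t,y)=\frac{y}{\sqrt{4\pi d}\;t^{3/2}}\,e^{-y^2/(4dt)}.
\]
We have $\varrho_t=d\varrho_{yy}$, so an integration by parts in $t$ gives $\mathcal M\Gamma=\kappa\chi\Gamma$. Since $\varrho(\cdot,y)$ is a probability density that concentrates at $t=0$ as $y\to0$, we have $\Gamma|_{y=0}=\chi$. Since $\sup_t\varrho\le C/y^2$, we have $0\le\Gamma\le C/(\kappa y^2)$. Lemma \ref{lem:mp} gives $\zeta\le\Gamma$, that is, $z\ge1-\eps-C/(\kappa y^2)$.
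\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L}]
Let $(u_1,v_1)$ and $(u_2,v_2)$ be stationary solutions, with $\inf u_1>0$. Choose $\beta,\delta>0$ with $d\beta^2\ge\sup_{\R\times[0,M]}|g|$ and $\delta(d\beta+\nu)\le\mu\inf u_1$. The maximum principle for $d\Delta+c\partial_x-d\beta^2$ with Robin conditions gives
\begin{equation}\label{low}
v_1\ge\delta e^{-\beta y}.
\end{equation}
Let $K_Y$ be the supremum of $u_2/u_1$ on $\R$ and of $v_2/v_1$ on $\R\times[0,Y]$. It is finite by \eqref{low}. Let $K^*=\sup_YK_Y$, and suppose that $K^*>1$.

Take $K\in(1,K^*)$. By Lemma \ref{lem:key}, or trivially if $p\equiv0$, there is $Y$ such that $Kv_1\ge p$ for $y\ge Y$. By \eqref{KPP}, the function $V=\max\{K,K_Y\}v_1$ is a supersolution. Lemma \ref{lem:above} gives $v_2\le V$ for $y\ge Y$. Hence $K^*\le\max\{K,K_Y\}$, and so $K^*=K_Y<\infty$.

Translate in $x$ along a sequence of points of the road or of the strip that realises $K_Y$, and pass to the limit. We obtain stationary solutions $(\tilde u_i,\tilde v_i)$ in a limit medium $\tilde f$, with $\tilde v_1>0$ by \eqref{low}. The pair $(U,V)=K^*(\tilde u_1,\tilde v_1)-(\tilde u_2,\tilde v_2)$ is nonnegative, and one of its components vanishes somewhere. It solves the road equation and the exchange condition, and by \eqref{KPP}
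\[
-d\Delta V-cV_x>\tilde f(x,K^*\tilde v_1)-\tilde f(x,\tilde v_2)\ge-CV .
\]
This contradicts (S). Hence $K^*\le1$.
\end{proof}

\subsection{Persistence}

\begin{proof}[Proof of Theorem \ref{thm:P}]
\emph{Step 1: the case $\lambda_1(\Omega)\ge0$.} Let $(u,v)$ have compactly supported datum $(u_0,v_0)$. For large $R$, let $(u_R,v_R)$ be the weak solution in $I_R\times\Omega_R$ with the same datum that vanishes on $\partial B_R$. By comparison and uniqueness, $(u_R,v_R)\nearrow(u,v)$.

Let $\Phi_R^*=(\phi_R^*,\psi_R^*)$ be the eigenfunction for the speed $-c$. Its eigenvalue is $\lambda_1(\Omega_R)\ge0$. With $N(x,s)=(a(x)-g(x,s))s\ge0$, we have
\[
\frac{\mathrm d}{\mathrm dt}\langle(u_R,v_R),\Phi_R^*\rangle\le-\nu\int_{\Omega_R}\psi_R^*\,N(x,v_R).
\]
Integrate in time and let $R\to\infty$ along a sequence for which $\Phi_R^*\to\Phi^*=(\phi^*,\psi^*)>0$. Fatou's lemma gives
\[
\nu\int_0^\infty\!\!\int_\Omega\psi^*N(x,v)\le\langle(u_0,v_0),\Phi^*\rangle<\infty .
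\]
By parabolic estimates, $v$ is uniformly continuous for $t\ge1$. By \eqref{KPP}, $N(x,v)$ is bounded away from zero where $v$ is. Hence $v\to0$ locally uniformly in $\overline\Omega$. Duhamel's formula for the road equation then gives $u\to0$ locally uniformly.

\emph{Step 2: subsolutions.} Let $\tilde a$ be a medium with $\lambda_1(\Omega;\tilde a)<0$. Choose $R$ and $\eps>0$ with $\lambda_1(\Omega_R;\tilde a)\le-3\eps$, and let $\Phi_R$ be the eigenfunction, with $\|\Phi_R\|=1$. Choose $\delta_0>0$ such that $g(x,s)\ge a(x)-\eps$ for $s\le\delta_0$. Suppose that
\begin{equation}\label{near}
|a(\tau+\cdot)-\tilde a|<\eps\quad\text{on }[-R,R].
\end{equation}
Then $\min\{\delta e^{\eps t},\delta_0\}\,\Phi_R(x-\tau,y)$ is a weak subsolution of \eqref{sys} for every $\delta>0$. A nonzero solution is positive at time $1$, so it lies above $\delta_0\Phi_R(x-\tau,y)$ for all large $t$. Taking $\tilde a=a$ and $\tau=0$ completes the proof of (1).

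\emph{Step 3: proof of (2).} Necessity follows from (1). Conversely, suppose that $\lambda_1(\Omega)<0$ in all limit media. By compactness, there are finitely many $\tilde a$ such that every $\tau\in\R$ satisfies \eqref{near} for one of them. By Step 2, every nonzero stationary solution has $\inf u>0$. By Theorem \ref{thm:L}, there is at most one.

After a finite time, any nonzero solution lies between the subsolution $\delta_0\Phi_R$ associated with $\tilde a=a$ and the supersolution $M\one$. The solutions starting from these two pairs converge to nonzero stationary solutions, which must coincide. So persistence occurs. The same argument applies to each limit medium of $f$, because its own limit media are limit media of $f$.

\emph{Step 4: proof of (3).} Let $\tilde a$ be a limit of translates of $a$. By \eqref{cont} and the translation invariance of $\lambda_1(\Omega)$, we have $\lambda_1(\Omega_R;\tilde a)\ge\lambda_1(\Omega;a)$ for all $R$. Thus $\lambda_1(\Omega;\tilde a)\ge\lambda_1(\Omega;a)$. If $a$ is uniformly recurrent, the roles of $a$ and $\tilde a$ can be exchanged, and equality holds. Now (3) follows from (1) and (2).
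\end{proof}

\subsection{Extinction}

\begin{proof}[Proof of Theorem \ref{thm:E}]
\emph{Step 1: proof of (1).} Since $f(x,v)\le a(x)v$, solutions lie below $MS(t)\one$. By Lemma \ref{lem:semi}, they decay uniformly if $\lambda_\infty(\Omega)>0$.

Conversely, suppose that extinction occurs, and let $(u,v)$ start from $M\one$. Given $\eps>0$, there is $T$ such that $g(x,v)\ge a-\eps$ for $t\ge T$. Then $e^{\eps t}(u,v)$ is a supersolution of the linear system for $t\ge T$. Also $(u,v)(T)\ge Me^{-CT}\one$. Hence $\|S(t)\one\|\le C'e^{\eps t}$, and $\lambda_\infty(\Omega)\ge-\eps$ for every $\eps>0$.

\emph{Step 2: $f$ periodic and $\lambda_p(\Omega)\ge0$.} Recall that $\lambda_p(\Omega)=\lambda_\infty(\Omega)$ by Lemma \ref{lem:per}. By \eqref{b2}, $\lambda_\infty(\R)\ge0$. Let $\Psi\ge1$ be the corresponding periodic eigenfunction. If the periodic function $p$ were positive, some $k\Psi$ would touch it from above. At the contact point,
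\[
0\ge-d(k\Psi-p)''-c(k\Psi-p)'\ge ap-f(x,p)>0,
\]
which is impossible. So $p\equiv0$, and $P(t,\cdot)\to0$ uniformly.

The solution $(\bar u,\bar v)$ starting from $M\one$ decreases to a periodic stationary solution $(u,v)$. Suppose that this limit is nonzero, hence positive. Let $(\phi,\psi)$ be the periodic eigenfunction for $\lambda_p(\Omega)$. Let $k>0$ be the least number such that $u\le k\phi$ and $v|_{y=0}\le k\psi|_{y=0}$. The function $k\psi$ is a supersolution of the field equation, so Lemma \ref{lem:above} gives $v\le k\psi$ in $\Omega$. The pair $(U,V)=k(\phi,\psi)-(u,v)$ satisfies the hypotheses of (S), because
\[
-d\Delta V-cV_x-aV\ge av-f(x,v)>0 .
\]
By periodicity, this contradicts the minimality of $k$. Hence $(u,v)=0$.

By periodicity again, $\bar u$ and $\bar v|_{y=0}$ tend to zero uniformly. Given $\eps>0$, take $T$ such that $\bar v|_{y=0}\le\eps$ for $t\ge T$. Since $f(x,s+r)\le f(x,s)+a(x)r$, the function $P(t-T,x)+\eps\Psi(x)$ is a supersolution of the field equation. It lies above $\bar v$ at $t=T$ and on $\{y=0\}$, hence for all $t\ge T$. So $\bar v\to0$ uniformly, and extinction occurs.

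\emph{Step 3: $f$ periodic and $\lambda_p(\Omega)<0$.} By Proposition \ref{prop:known}(2), some strip has a negative periodic eigenvalue. Small multiples of its eigenfunction are weak subsolutions. The solutions starting from them increase to periodic stationary solutions with $\inf u>0$. By Theorem \ref{thm:L}, these all coincide with the limit of $(\bar u,\bar v)$.

Let a solution satisfy $\inf u(0,\cdot)>0$. It lies above the solution of the linear system with $a$ replaced by a large negative constant and with datum $(\inf u(0,\cdot),0)$. The latter is independent of $x$ and positive at time $1$. So at time $1$ our solution lies above one of the subsolutions just described, and the convergence follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:C}}

Since $c>0$, we can fix $\alpha,\eps_0>0$ with $c\alpha-\max\{D,d\}\alpha^2\ge2\eps_0$. Then $E(x)=e^{-\alpha x}\one$ is an $\eps_0$-supersolution wherever $a\le\eps_0$.

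\begin{proof}[Proof of (1)]
Take $a\ge\eps_0$, equal to $\eps_0$ for $x\ge0$ and to a constant larger than $c^2/(4d)$ for $x\le-1$. By \eqref{b1} and \eqref{gs}, $\lambda_1(\Omega)\le\lambda_1(\R)<0$. With $M=\sup a$, the pair $M\min\{1,e^{-\alpha x}\}\one$ is a weak supersolution of \eqref{sys}, while $\eps_0\one$ is a subsolution. The solutions starting from these two pairs cannot have the same limit.
\end{proof}

\begin{proof}[Proof of (2)]
For any $a$, the function $\gamma\mapsto\lambda_\infty(\Omega;a-\gamma)$ is concave and nondecreasing. By \eqref{b2}, it takes both signs. So it has a unique zero $\gamma(a)$, and is negative before it and positive after it.

Let $a_0\equiv\eps_0$, so that $\gamma(a_0)=\eps_0$, and let $\eta=\nu\eps_0/(2\mu)$. We construct periodic media $a_0\ge a_1\ge\cdots$ such that, with $\gamma_n=\gamma(a_n)$,
\[
0<\gamma_{n+1}\le\gamma_n/2,\qquad u_n(0)>\eta .
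\]
Here $(u_n,v_n)$ is the maximal stationary solution for $a_n$, namely the limit of the solution starting from $\eps_0\one$. We have $u_0\equiv2\eta$.

Given $a_n$, let $R>0$, and let $\ell>2R+4$ be a multiple of the period of $a_n$. Set
\[
a_{n+1}=a_n-\tfrac34\gamma_n\min\big\{1,\,(\operatorname{dist}(x,\ell\Z)-R)_+\big\}.
\]
Then $\gamma_{n+1}\ge\gamma_n/4>0$.

\emph{Choice of $R$.} Whatever $R$ and $\ell$ are, $(u_{n+1},v_{n+1})$ lies above the periodic stationary solution for $a_n-\frac34\gamma_n$. That solution has $\inf u>0$, by Theorem \ref{thm:E}(2). So every limit of $(u_{n+1},v_{n+1})$ as $R\to\infty$ is a stationary solution for $a_n$ with $\inf u>0$. By Theorem \ref{thm:L}, it equals $(u_n,v_n)$. We can therefore fix $R$ such that $u_{n+1}(0)>\eta$ for every admissible $\ell$.

\emph{Choice of $\ell$.} We must make $\lambda_\infty(\Omega;\tilde a)\ge0$, where $\tilde a=a_{n+1}-\gamma_n/2\le\eps_0$. On $[R+1,\ell-R-1]$ we have $\tilde a=\hat a:=a_n-\frac54\gamma_n$, and $\lambda_\infty(\Omega;\hat a)>0$. Let $\Phi^0$ be the pair given by Lemma \ref{lem:semi} for $\hat a$ and $\lambda=0$. It is bounded, with bounded gradient, and $\A\Phi^0=-\one$. So $e^{\beta x}\Phi^0$ is a $0$-supersolution for $\hat a$ when $\beta>0$ is small.

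Let $\chi(x)\in[0,1]$ be smooth, equal to $0$ for $x\le R+1$ and to $1$ for $x\ge R+2$. Put
\[
\Xi=E+\eps\chi\,e^{\beta x}\Phi^0 .
\]
For small $\eps$, independent of $\ell$, the term $\eps_0E$ absorbs the error caused by $\chi$. Then $\Xi$ is a $0$-supersolution for $\tilde a$ on $\{x<\ell-R-1\}$. Since $\Xi$ grows like $e^{\beta x}$, for large $\ell$ we have $\Xi>E(\cdot-\ell)$ on $\{\ell-R-2\le x\le\ell-R-1\}$.

Consider the pair equal to $\min\{\Xi,E(\cdot-\ell)\}$ for $0\le x\le\ell-R-1$, and to $E(\cdot-\ell)$ for $\ell-R-1\le x\le\ell$. Its $\ell$-periodic extension equals $E$ near $x=0$. It is thus a bounded weak $0$-supersolution for $\tilde a$ with positive infimum. Hence $\gamma_{n+1}\le\gamma_n/2$.

\emph{The limit.} Since $\sum\gamma_n<\infty$, the media $a_n$ converge uniformly to a Lipschitz function $a$, which is almost periodic. By continuity,
\[
\lambda_\infty(\Omega;a)=\lim_{n\to\infty}\lambda_\infty(\Omega;a_n-\gamma_n)=0 .
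\]
The pairs $(u_n,v_n)$ decrease to a stationary solution for $a$ with $u(0)\ge\eta$. It is positive by the strong maximum principle.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} E.~Affili. A Fisher-KPP model with a fast diffusion line in periodic media. arXiv:2009.14760, 2020.

\bibitem{BDR1} H.~Berestycki, R.~Ducasse and L.~Rossi. Generalized principal eigenvalues for heterogeneous road-field systems. \emph{Commun. Contemp. Math.} 22, 2020. arXiv:1810.13180.

\bibitem{BDR2} H.~Berestycki, R.~Ducasse and L.~Rossi. Influence of a road on a population in an ecological niche facing climate change. \emph{J. Math. Biol.} 81:1059--1097, 2020.

\bibitem{BHRoques} H.~Berestycki, F.~Hamel and L.~Roques. Analysis of the periodically fragmented environment model: I -- Species persistence. \emph{J. Math. Biol.} 51:75--113, 2005.

\bibitem{BHRossi} H.~Berestycki, F.~Hamel and L.~Rossi. Liouville-type results for semilinear elliptic equations in unbounded domains. \emph{Ann. Mat. Pura Appl.} 186:469--507, 2007.

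\bibitem{BRR} H.~Berestycki, J.-M.~Roquejoffre and L.~Rossi. The influence of a line with fast diffusion on Fisher-KPP propagation. \emph{J. Math. Biol.} 66:743--766, 2013.

\bibitem{BR} H.~Berestycki and L.~Rossi. Generalizations and properties of the principal eigenvalue of elliptic operators in unbounded domains. \emph{Comm. Pure Appl. Math.} 68:1014--1065, 2015.

\bibitem{CLOS} T.~Caraballo, J.~A.~Langa, R.~Obaya and A.~M.~Sanz. Global and cocycle attractors for non-autonomous reaction-diffusion equations. The case of null upper Lyapunov exponent. \emph{J. Differential Equations} 265:3914--3951, 2018.

\bibitem{Da} E.~B.~Davies. Explicit constants for Gaussian upper bounds on heat kernels. \emph{Amer. J. Math.} 109:319--333, 1987.

\bibitem{DV} M.~D.~Donsker and S.~R.~S.~Varadhan. On a variational formula for the principal eigenvalue for operators with maximum principle. \emph{Proc. Nat. Acad. Sci. USA} 72:780--783, 1975.

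\bibitem{EK} J.~Engl\"ander and A.~E.~Kyprianou. Local extinction versus local exponential growth for spatial branching processes. \emph{Ann. Probab.} 32:78--99, 2004.

\bibitem{GMZ} T.~Giletti, L.~Monsaingeon and M.~Zhou. A KPP road-field system with spatially periodic exchange terms. \emph{Nonlinear Anal.} 128:273--302, 2015.

\bibitem{N} G.~Nadin. Existence and uniqueness of the solution of a space-time periodic reaction-diffusion equation. \emph{J. Differential Equations} 249:1288--1304, 2010.

\bibitem{Pi} R.~G.~Pinsky. Transience, recurrence and local extinction properties of the support for supercritical finite measure-valued diffusions. \emph{Ann. Probab.} 24:237--267, 1996.

\bibitem{Ro} L.~Rossi. On the criticality and the principal eigenvalue of almost periodic elliptic operators. arXiv:2602.03644, 2026.

\bibitem{RT} L.~Rossi and O.~Tough. Sharp dimension threshold for unique FKPP steady states and BBM recurrence. arXiv:2610.17121, 2026.

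\bibitem{Z} M.~Zhang. Spreading speeds and pulsating fronts for a field-road model in a spatially periodic habitat. \emph{J. Differential Equations} 304:191--228, 2021.

\end{thebibliography}
\end{document}
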